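\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,cite}
\allowdisplaybreaks[4]
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Infinite-fold Darboux transformation]{The infinite-fold Darboux transformation and the highest rogue waves of the Gerdjikov-Ivanov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All large-order limits of the Darboux transformation (DT) of the Gerdjikov-Ivanov (GI) equation are determined, on the scale of the maximal height, when the seed and each eigenvalue are small compared with that height. The limits form an infinite-dimensional family of global solutions labelled by plane curves of length at most one. The error estimate is explicit and uniform in all free parameters. It implies that every solution of nearly maximal height is close to one universal profile, governed by the degenerate third Painlev\'e equation. As an example, rogue waves of order $N$ on a background of amplitude $c$ never exceed $(2N+1)c$, only one of them reaches this height up to translation and phase, and after rescaling it converges to the universal profile at the rate $1/N$.
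\end{abstract}
\maketitle

\noindent{\bf Key words}: Gerdjikov-Ivanov equation, Darboux transformation, breather solution, rogue wave, Painlev\'e equation.

\section{Introduction}

Quadratic spectral problems generate several integrable relatives of the nonlinear Schr\"odinger (NLS) equation. One of them is the Gerdjikov-Ivanov (GI) equation \cite{GI}
\begin{equation}\label{GI}
iq_t+q_{xx}-iq^2q^*_x+\tfrac12|q|^4q=0,
\end{equation}
where $q^*$ is the complex conjugate of $q$. Fan \cite{Fan} obtained its solitons by Darboux transformation (DT). Xu and He \cite{XH} wrote the $n$-fold DT by determinants and found the breathers and the first-order rogue wave, whose height is three times the background. Rogue waves of higher order were constructed in \cite{Guo} by letting eigenvalues coalesce (see also \cite{GLL}), and by Yang, Chen and Yang \cite{YCY} in bilinear form. The latter authors computed the peak factor $2N+1$ for orders $N\le6$ and conjectured it for all $N$. Recent studies of eq.~(\ref{GI}) include soliton gases \cite{WW} and rogue wave statistics \cite{PLT}.

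Much more is known about large orders for the NLS equation. Its peak heights obey an additive rule \cite{Chin,WYWH}. Bilman, Ling and Miller \cite{BLM} proved that its fundamental rogue waves converge, after rescaling, to a rogue wave of infinite order, which had appeared in work of Suleimanov \cite{Sul}. A finite-parameter family of such limits arises from multiple-pole solitons \cite{BB} and from repeating one and the same DT on an arbitrary seed \cite{BM2}. Solitons of exactly maximal amplitude with random eigenvalues are treated in \cite{GMM}. In these results the eigenfunctions of the successive steps are tuned to each other exactly. The recent universality theorem of \cite{BLaM} needs no tuning, but it assumes convergence in $L^2$ and identifies the perturbation determinant of the limit rather than the limit itself.

This leaves two questions which, to our knowledge, have not been answered for either equation. Which limits occur when all parameters of the DT are free? Does a large height alone force the shape of the wave? We answer both for the GI equation. The values of the successive Darboux transforms at a single point trace a polygon in the complex plane. We prove that this polygon determines the rescaled solution up to an explicit small error, whatever the seed and the eigenvalues are (Theorem 3). A nearly maximal height makes the polygon nearly straight, and so forces a universal shape (Theorem 4).

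The paper is arranged in the following way. In section 2 we find the sharp height of the iterated DT, construct the infinite-fold DT along a curve, and prove the approximation theorem. In section 3 we derive the universal profile and apply the results to rogue waves and breathers. Section 4 contains conclusions and discussions.

\section{Darboux transformation}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\|\cdot\|$ the operator norm. Eq.~(\ref{GI}) is the compatibility condition of
\begin{equation}\label{lax}
\psi_x=U\psi,\qquad \psi_t=V\psi,\qquad \psi=(\phi,\varphi)^{\mathsf T},
\end{equation}
where
\begin{gather*}
U=J\lambda^2+Q\lambda-\tfrac12|q|^2J,\qquad V=2\lambda^2U-\lambda JQ_x+v\sigma_3,\\
J=-i\sigma_3,\qquad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad
v=\tfrac i4|q|^4+\tfrac12(qq_x^*-q^*q_x).
\end{gather*}
Multiplying out gives $V^2=-4\lambda^8I+O(\lambda^3)$. If $(\phi,\varphi)$ solves eq.~(\ref{lax}) at $\lambda$, then $(\phi,-\varphi)$ solves it at $-\lambda$ and $(-\varphi^*,\phi^*)$ at $\lambda^*$. So eigenvalues may be taken in the first quadrant. For imaginary $\lambda$ the quantity $|\phi|^2-|\varphi|^2$ is constant.

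All solutions $q$ are smooth on $\mathbb R^2$. Given a base point $(x_0,t_0)$, the \emph{fundamental matrix} of $q$ is the matrix solution of eq.~(\ref{lax}) equal to $I$ there. It is entire in $\lambda$ and has determinant one. Using this normalization to study rogue waves is an idea of Bilman and Miller \cite{BM1}.

\subsection{Elementary Darboux transformations}

For $w\in\mathbb C$ put
$$W(w)=\begin{pmatrix}0&w\\w^*&0\end{pmatrix}.$$
Let $\psi\ne0$ solve eq.~(\ref{lax}) at $\lambda_1=\alpha+i\beta$, with $\alpha\ge0$ and $\beta>0$. The one-fold and two-fold DT of the GI equation \cite{Fan,XH} can be normalized as follows.

\noindent{\bf (i)} If $\alpha=0$, we require $|\phi|=|\varphi|$ and set
$$h=2\beta,\qquad w=\frac\phi\varphi,\qquad F=I-\frac{ih}{2\lambda}W(w).$$
{\bf (ii)} If $\alpha>0$, we set $D=\lambda_1|\varphi|^2+\lambda_1^*|\phi|^2$ and
\begin{gather*}
h=4\beta,\qquad w=\frac{2\alpha\phi\varphi^*}{D},\qquad
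F=I+\frac{-\frac i2h\lambda W(w)+E}{\lambda^2-|\lambda_1|^2},\\
E=|\lambda_1|^2\,\mathrm{diag}\,(1-D^*/D,\ 1-D/D^*).
\end{gather*}

The first assertion of the next lemma is known. We include a proof because the term $\frac12(qq_x^*-q^*q_x)$ is absent from the Lax pair printed in the arXiv version of \cite{XH}.

\medskip\noindent{\bf Lemma 1.} {\sl The function $\tilde q=q+hw$ is a smooth solution of eq.~(\ref{GI}), and $F$ maps solutions of the Lax pair of $q$ to those of $\tilde q$. Moreover
\begin{equation}\label{wE}
|w|\le1,\qquad \|E\|\le\tfrac12h|\lambda_1|.
\end{equation}
At a given point, $w$ equals a unimodular number $\omega$ if and only if $\phi=\omega\varphi$ there.}

\noindent{\bf Proof.} In case (ii) put $p=(|\varphi|^2-|\phi|^2)/(|\varphi|^2+|\phi|^2)\in[-1,1]$. Then $D=(\alpha+i\beta p)(|\varphi|^2+|\phi|^2)\neq0$, and
$$|w|^2=\frac{\alpha^2(1-p^2)}{\alpha^2+\beta^2p^2},\qquad
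\|E\|=\frac{2\beta|\lambda_1|^2|p|}{|\alpha+i\beta p|}\le2\beta|\lambda_1|.$$
So $|w|\le1$, with equality exactly when $p=0$, and then $w=\phi/\varphi$. In case (i) the claims on $w$ are immediate.

Let $T=\lambda F$ in case (i) and $T=(\lambda^2-|\lambda_1|^2)F$ in case (ii). Substitution shows that $T$ annihilates $(\phi,\pm\varphi)$ at $\pm\lambda_1$, and in case (ii) also $(-\varphi^*,\pm\phi^*)$ at $\pm\lambda_1^*$. By degree, these points are all the zeros of $\det T$, and they are simple. At each of them $\ker T$ is spanned by a solution $\chi$ of eq.~(\ref{lax}), so $(T_x+TU)\chi=(T_t+TV)\chi=0$. Hence
$$\tilde U=(F_x+FU)F^{-1},\qquad \tilde V=(F_t+FV)F^{-1}$$
have no poles and are polynomials in $\lambda$. Since $F(-\lambda)=\sigma_3F(\lambda)\sigma_3$, their even coefficients are diagonal and their odd coefficients are off-diagonal.

Write $F=I+f/\lambda+\cdots$ with $f=-\frac i2hW(w)$. Expanding at infinity gives $\tilde U=J\lambda^2+\tilde Q\lambda+\tilde U_0$, where $\tilde Q=Q-2Jf$ is the matrix $Q$ built from $\tilde q$, and
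$$\tilde U_0=-\tfrac12|q|^2J+fQ-\tilde Qf=-\tfrac12|\tilde q|^2J.$$
In the same way $\tilde V-2\lambda^2\tilde U=-\lambda(JQ_x+2f_x)+O(1)=-\lambda J\tilde Q_x+O(1)$. Finally $\tilde V=FVF^{-1}+O(\lambda^{-1})$ gives $\tilde V^2=-4\lambda^8I+O(\lambda^3)$. The coefficient of $\lambda^4$ in this relation fixes the diagonal constant term of $\tilde V$ by the same formula as for $V$. Thus $\tilde U,\tilde V$ are the Lax matrices of $\tilde q$. They are compatible because $U,V$ are. $\square$

\subsection{Iterated Darboux transformation and its height}

Fix a seed $q$ and a list $\Lambda=(\lambda_1,\dots,\lambda_N)$ of eigenvalues as above, with repetitions allowed. Apply Lemma 1 successively, using at step $j$ any admissible eigenfunction of the current solution at $\lambda_j$. This gives a chain $q=q_0,q_1,\dots,q_N$ with data $h_j,w_j,F_j$. We denote the set of all resulting $q_N$ by $\cD(q;\Lambda)$, and put
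$$H=h_1+\dots+h_N .$$

Step $j$ is fixed by the ratio $\phi/\varphi$ at the base point. This ratio ranges freely over the unit circle in case (i) and over the Riemann sphere in case (ii). The $n$-fold solutions of \cite{XH} are iterates of this kind. The parameter set is compact, and $q_N$ depends continuously on the parameters and, for steps of fixed types, on the eigenvalues. So $\cD(q;\Lambda)$ also contains all solutions obtained by letting eigenvalues coalesce, such as those of \cite{Guo}.

\medskip\noindent{\bf Theorem 1.} {\sl Every $q_N\in\cD(q;\Lambda)$ satisfies $|q_N-q|\le H$ on $\mathbb R^2$. For each point $(x_0,t_0)$ and each $\omega$ with $|\omega|=1$, exactly one $q_N\in\cD(q;\Lambda)$ has $q_N-q=\omega H$ at that point.}

\noindent{\bf Proof.} We have $q_N-q=\sum h_jw_j$ with $|w_j|\le1$. The sum equals $\omega H$ if and only if every $w_j=\omega$. By Lemma 1 this means $\phi/\varphi=\omega$ at every step, which defines one chain. $\square$

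\medskip
The inequality is the GI form of the additive rule of \cite{Chin,WYWH}; a finite-gap version for the derivative NLS equation is in \cite{Wright}.

From now on $q$ and $q_x$ are bounded. We study $q_N$ on the scale of $H$, through
\begin{gather}
\hat q_N(\xi,\tau)=H^{-1}q_N(x_0+H^{-2}\xi,\ t_0+H^{-4}\tau),\label{scale}\\
\varepsilon=H^{-1}\max\big\{|\lambda_1|,\dots,|\lambda_N|,\ \sup|q|,\ \sup|q_x|^{1/3}\big\}.\label{eps}
\end{gather}
Together with $\lambda\to\lambda/H$, the map (\ref{scale}) is a symmetry of the Lax pair and of the DT, and it preserves $\varepsilon$. So in proofs we may take $H=1$ and $(x_0,t_0)=(0,0)$.

Let $\cC$ be the set of curves $\gamma:[0,1]\to\mathbb C$ with $\gamma(0)=0$ and Lipschitz constant at most one. It is compact in the norm $\|\cdot\|_\infty$. The \emph{polygon} of a chain is the piecewise linear curve with
$$\gamma(s_j)=\frac{(q_j-q)(x_0,t_0)}H,\qquad s_j=\frac{h_1+\dots+h_j}H,\qquad 0\le j\le N.$$
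It lies in $\cC$, because $\gamma'=w_j(x_0,t_0)$ on $(s_{j-1},s_j)$.

\subsection{Infinite-fold Darboux transformation}

For $\gamma\in\cC$ and $\lambda\ne0$ define the ordered exponential $G_\gamma(\lambda)=Y(1)$ by
$$Y'(s)=-\frac i{2\lambda}W(\gamma'(s))\,Y(s),\qquad Y(0)=I.$$
Then $\|G_\gamma^{\pm1}\|\le e^{1/(2|\lambda|)}$ and $G_\gamma=I-\frac i{2\lambda}W(\gamma(1))+O(\lambda^{-2})$.

\medskip\noindent{\bf Lemma 2.} {\sl Let $H=1$, $(x_0,t_0)=(0,0)$ and $|\lambda|=\rho$.

\noindent{\rm(a)} If $\rho\ge8\varepsilon$, then the product $M=F_N\cdots F_1$ of a chain with polygon $\gamma$ satisfies
$$\|M^{\pm1}\|\le e^{2/\rho}\ \text{ on }\mathbb R^2,\qquad
\|M(0,0;\lambda)-G_\gamma\|\le2\varepsilon\rho^{-2}e^{1/\rho}.$$
{\rm(b)} For $\gamma,\tilde\gamma\in\cC$,
$\ \|G_\gamma-G_{\tilde\gamma}\|\le\frac1{2\rho}(1+\frac1\rho)e^{1/(2\rho)}\|\gamma-\tilde\gamma\|_\infty$.

\noindent{\rm(c)} For any $q$, $\Lambda$ and $\gamma\in\cC$, some chain has its polygon within $12\varepsilon$ of $\gamma$.}

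\noindent{\bf Proof.} (a) Note that $h_j\le4\varepsilon\le\rho/2$. Put $A_j=-\frac{ih_j}{2\lambda}W(w_j)$ and $\ell=|\lambda_j|\le\varepsilon$. In case (i), $F_j=I+A_j$. In case (ii), eq.~(\ref{wE}) gives
$$\|F_j-I-A_j\|\le\frac{h_j}2\,\frac{\ell^2/\rho+\ell}{\rho^2-\ell^2}
=\frac{h_j\ell}{2\rho(\rho-\ell)}\le\frac{h_j\varepsilon}{\rho^2}.$$
Hence $\|F_j-I\|\le h_j/\rho\le\frac12$, so $\|F_j\|\le e^{h_j/\rho}$ and $\|F_j^{-1}\|\le e^{2h_j/\rho}$. Since $\sum h_j=1$, the first bound follows. At the origin $G_\gamma=e^{A_N}\cdots e^{A_1}$, and $\|e^{A_j}-I-A_j\|\le\|A_j\|^2\le h_j\varepsilon/\rho^2$. So $\|F_j-e^{A_j}\|\le2h_j\varepsilon/\rho^2$. Replacing the factors one at a time gives the second bound.

(b) Put $\Gamma=-\frac i{2\lambda}W(\tilde\gamma-\gamma)$. Variation of constants gives
$$G_{\tilde\gamma}-G_\gamma=\int_0^1Y(1)Y(s)^{-1}\,\Gamma'(s)\,\tilde Y(s)\,ds.$$
Integrate by parts and use $\|Y(1)Y(s)^{-1}\|\,\|\tilde Y(s)\|\le e^{1/(2\rho)}$. The boundary term is at most $e^{1/(2\rho)}\sup\|\Gamma\|$. Each of the two remaining integrals is at most $1/(2\rho)$ times this bound.

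(c) Choose $w_j(0,0)$ successively as a unit number pointing from the last vertex towards $\gamma(s_j)$, arbitrary if these points coincide. Let $e_j$ be the distance from the $j$-th vertex to $\gamma(s_j)$. Before step $j$ the distance to $\gamma(s_j)$ is at most $e_{j-1}+h_j$. So $e_j\le\max(e_{j-1},h_j)$, and $e_j\le4\varepsilon$ by induction. Between vertices the distance grows by at most $2h_j\le8\varepsilon$. $\square$

\medskip
We can now attach a solution to every curve. Put $\theta=\lambda^2\xi+2\lambda^4\tau$.

\medskip\noindent{\bf Theorem 2.} {\sl For $\gamma\in\cC$ and $(\xi,\tau)\in\mathbb R^2$ there is a unique matrix $M_\gamma=I+\sum_{l\ge1}m_l(\xi,\tau)\lambda^{-l}$, holomorphic for $\lambda\ne0$, such that
\begin{equation}\label{fact}
\Psi_\gamma=M_\gamma\,e^{J\theta}\,G_\gamma^{-1}
\end{equation}
extends to an entire function of $\lambda$. The function
$$u_\gamma=2i(m_1)_{12}$$
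is a smooth solution of the GI equation on $\mathbb R^2$, with fundamental matrix $\Psi_\gamma$ based at the origin. Moreover $\|M_\gamma^{\pm1}\|\le e^{2/|\lambda|}$, $|u_\gamma|\le1$, $u_\gamma(0,0)=\gamma(1)$, and $u_{\omega\gamma}=\omega u_\gamma$ for $|\omega|=1$.}

\noindent{\bf Proof.} Take the zero seed and $\lambda_1=\dots=\lambda_N=i/(2N)$, so that $H=1$ and $\varepsilon=1/(2N)$. Choose chains as in Lemma 2(c) and call their products $M_N$. By Lemma 2, $M_N(0,0;\lambda)\to G_\gamma$ uniformly on each circle $|\lambda|=\rho$, and $M_N^{\pm1}$ is bounded there uniformly in $(\xi,\tau)$ and $N\ge4/\rho$. If $U_N,V_N$ are the Lax matrices of $q_N$, then
\begin{gather}
\pa_\xi M_N=U_NM_N-\lambda^2M_NJ,\qquad \pa_\tau M_N=V_NM_N-2\lambda^4M_NJ,\label{Mx}\\
q_N=\frac1\pi\oint_{|\lambda|=\rho}(M_N)_{12}\,d\lambda.\nonumber
\end{gather}
By induction, first in $\xi$ and then in $\tau$, these formulas bound every derivative of $M_N$ on the circle uniformly in $N$.

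By the Montel and Arzel\`a-Ascoli theorems, a subsequence of $M_N$ converges with all derivatives, locally uniformly in $(\xi,\tau)$ and $0<|\lambda|\le\infty$. Call the limit $M_\gamma$. The fundamental matrices $M_Ne^{J\theta}M_N(0,0;\lambda)^{-1}$ are entire and converge on circles, hence also inside them. So eq.~(\ref{fact}) defines an entire matrix of determinant one. The GI equation, the Lax pair, the bounds and the value at the origin all pass to the limit.

If $M',\Psi'$ is another such pair, then $M'M_\gamma^{-1}=\Psi'\Psi_\gamma^{-1}$ is entire and tends to $I$ at infinity. So $M'=M_\gamma$. Conjugating eq.~(\ref{fact}) by $\mathrm{diag}(\omega,1)$ now gives $u_{\omega\gamma}=\omega u_\gamma$. $\square$

\medskip
The following theorem is the main result. It has no smallness hypothesis.

\medskip\noindent{\bf Theorem 3.} {\sl Let the seed $q$, the list $\Lambda$ and the base point be arbitrary, and put $d=1+|\xi|^{1/3}+|\tau|^{1/5}$. The following estimates hold on the whole $(\xi,\tau)$ plane.

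\noindent{\rm(a)} For every chain, with $\gamma$ its polygon,
$$|\hat q_N-u_\gamma|\le\varepsilon\,e^{18d}.$$
{\rm(b)} For all $\gamma,\tilde\gamma\in\cC$, $\ |u_\gamma-u_{\tilde\gamma}|\le\|\gamma-\tilde\gamma\|_\infty\,e^{18d}$.

\noindent{\rm(c)} For every $\gamma\in\cC$, some $q_N\in\cD(q;\Lambda)$ satisfies $|\hat q_N-u_\gamma|\le13\,\varepsilon\,e^{18d}$.

Consequently, along any sequence of seeds, lists and base points with $\varepsilon\to0$, every sequence $\hat q_N$ has a locally uniformly convergent subsequence. The set of all possible limits is exactly $\{u_\gamma:\gamma\in\cC\}$.}

\noindent{\bf Proof.} We begin with an identity. Let $M=I+m_1/\lambda+\cdots$ and $\tilde M=I+\tilde m_1/\lambda+\cdots$ be holomorphic and invertible for $|\lambda|\ge\rho$. Suppose that $Mg$ and $\tilde M\tilde g$ agree on $|\lambda|=\rho$ with entire matrices of determinant one. Then $Mg\tilde g^{-1}\tilde M^{-1}$ integrates to zero over the circle, and so
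\begin{equation}\label{compare}
m_1-\tilde m_1=\frac1{2\pi i}\oint M\tilde M^{-1}d\lambda
=\frac1{2\pi i}\oint M(\tilde g-g)\tilde g^{-1}\tilde M^{-1}d\lambda .
\end{equation}
We use this with $\rho=1/d$. Then $\rho^2|\xi|\le d$ and $\rho^4|\tau|\le d$, so $\|e^{\pm J\theta}\|\le e^{3d}$ on the circle.

(a) Normalize $H=1$. If $\varepsilon d>1/8$, Theorems 1 and 2 give $|\hat q_N-u_\gamma|\le2+\varepsilon\le17\varepsilon d$, which is enough. So assume $\rho\ge8\varepsilon$. Let $\Psi_0$ be the fundamental matrix of the seed, and take
$$M=F_N\cdots F_1,\quad g=\Psi_0\,M(0,0;\lambda)^{-1},\qquad \tilde M=M_\gamma,\quad \tilde g=e^{J\theta}G_\gamma^{-1}.$$
By Lemma 1, $Mg$ is the fundamental matrix of $q_N$, so eq.~(\ref{compare}) applies.

The seed has $|q|\le\varepsilon$ and $|q_\xi|\le\varepsilon^3$. Hence its Lax matrices satisfy $\|U-J\lambda^2\|\le2\rho\varepsilon$ and $\|V-2J\lambda^4\|\le3\rho^3\varepsilon$. Along the path $(0,0)\to(\xi,0)\to(\xi,\tau)$ these perturbations have total integral at most $5\varepsilon d^2\le d$. Variation of constants gives
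$$\|\Psi_0-e^{J\theta}\|\le5\varepsilon d^2e^{4d}.$$
Lemma 2(a) gives $\|M(0,0;\lambda)^{-1}-G_\gamma^{-1}\|\le2\varepsilon d^2e^{4d}$. Therefore $\|g-\tilde g\|\le7\varepsilon d^2e^{7d}$. Also $\|\tilde g^{-1}\|\le e^{4d}$ and $\|M\|\,\|\tilde M^{-1}\|\le e^{4d}$. Since $q_N=q+2i(m_1)_{12}$, eq.~(\ref{compare}) yields
$$|\hat q_N-u_\gamma|\le\varepsilon+14\,\varepsilon d\,e^{15d}\le\varepsilon e^{18d}.$$

(b) Apply eq.~(\ref{compare}) to $M_\gamma$ and $M_{\tilde\gamma}$. Lemma 2(b) gives $\|g-\tilde g\|\le d^2e^{5d}\|\gamma-\tilde\gamma\|_\infty$. Thus $|u_\gamma-u_{\tilde\gamma}|\le2d\,e^{13d}\|\gamma-\tilde\gamma\|_\infty$.

Part (c) follows from (a), (b) and Lemma 2(c). The last assertion follows from (a)--(c) and the compactness of $\cC$. $\square$

\medskip
Different curves may give the same solution. Nevertheless the family of limits is infinite-dimensional, in the following sense.

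\medskip\noindent{\bf Proposition 1.} {\sl For each $k$, the vectors $(u_\gamma,\pa_\xi u_\gamma,\dots,\pa_\xi^ku_\gamma)(0,0)$ with $\gamma\in\cC$ fill a neighbourhood of $0$ in $\mathbb C^{k+1}$.}

\noindent{\bf Proof.} Work modulo $\lambda^{-2k-2}$. The matrices $i\sigma_1/\lambda$ and $i\sigma_2/\lambda$ generate the real nilpotent Lie algebra $\mathfrak g$ spanned by $i\sigma_1\lambda^{-l},i\sigma_2\lambda^{-l}$ ($l$ odd) and $i\sigma_3\lambda^{-l}$ ($l$ even), $1\le l\le2k+1$. The Chow-Rashevskii theorem \cite[Ch.~2]{Mont} states that paths of length at most one tangent to a bracket-generating distribution reach a neighbourhood of their starting point. So $\log G_\gamma=\sum g_l\lambda^{-l}$ fills a neighbourhood of $0$ in $\mathfrak g$.

In the limit, eq.~(\ref{Mx}) gives $\pa_\xi m_l=[J,m_{l+2}]+Qm_{l+1}-\frac12|u_\gamma|^2Jm_l$. Here $m_l$ is diagonal for even $l$, and $M_\gamma(0,0;\lambda)=G_\gamma$. By induction,
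$$\pa_\xi^lu_\gamma(0,0)=2i(-2i)^l(g_{2l+1})_{12}+P_l(g_1,\dots,g_{2l}),$$
where $P_l$ is a polynomial in the entries with $P_l(0)=0$. Set the even $g_l$ to zero. This triangular system can then be solved for small $g_1,g_3,\dots,g_{2k+1}$ whenever the left sides are small. $\square$

\section{Breather solutions and rogue waves of large order}

Let $u_\infty$ be the solution attached to the straight segment $\gamma(s)=s$, for which $G_\gamma=\exp(-i\sigma_1/(2\lambda))$. The value of $q_N$ at one point is enough to force this profile.

\medskip\noindent{\bf Theorem 4.} {\sl Let $q_N\in\cD(q;\Lambda)$, and write $(q_N-q)(x_0,t_0)=(1-\delta)\omega H$ with $|\omega|=1$ and $0\le\delta\le1$. Then on the whole plane
\begin{equation}\label{stab}
|\hat q_N-\omega u_\infty|\le\big(\varepsilon+\sqrt{2\delta}\,\big)\,e^{18d}.
\end{equation}}
\noindent{\bf Proof.} The polygon has $|\gamma'|\le1$ and $\gamma(1)=(1-\delta)\omega$. So
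$$|\gamma(s)-\omega s|^2\le\int_0^1|\gamma'-\omega|^2\le\int_0^1\big(2-2\,\mathrm{Re}(\omega^*\gamma')\big)=2\delta .$$
Now apply Theorem 3(a),(b) and the rotation rule of Theorem 2. $\square$

\medskip
To describe $u=u_\infty$, note that at $\lambda=0$ the Lax pair is diagonal. The fundamental matrix there is $e^{i\vartheta\sigma_3/2}$, where
$$\vartheta(0,0)=0,\qquad\vartheta_\xi=|u|^2,\qquad\vartheta_\tau=\tfrac12|u|^4+2\,\mathrm{Im}(uu_\xi^*).$$

\noindent{\bf Theorem 5.} {\sl The profile $u=u_\infty$ has the following properties.

\noindent{\rm(a)} It satisfies $u(-\xi,-\tau)=u(\xi,\tau)^*$ and
\begin{equation}\label{ss}
2\xi u_\xi+4\tau u_\tau+u=e^{i\vartheta}.
\end{equation}
{\rm(b)} $u(0,0)=1$, and $|u|<1$ at every other point.

\noindent{\rm(c)} The odd function $y(s)=s\,u(s^2,0)\,e^{-i\vartheta(s^2,0)}$ solves, where it is nonzero, the degenerate third Painlev\'e equation
\begin{equation}\label{P3}
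y''=\frac{(y')^2}{y}-\frac{y'}{s}+\frac{1-2iy^2}{s}-\frac1y .
\end{equation}
{\rm(d)} $|u(\xi,0)|\sim(2|\xi|)^{-1/3}$ as $\xi\to\pm\infty$. In particular $u(\cdot,0)\notin L^2(\mathbb R)$.}

\noindent{\bf Proof.} (a) Drop the subscript $\gamma$. The matrix $\sigma_3M(\xi,\tau;\lambda^*)^*\sigma_3$, conjugated entry by entry, solves the problem of Theorem 2 at $(-\xi,-\tau)$. This gives the symmetry.

The operator $L=2\xi\pa_\xi+4\tau\pa_\tau-\lambda\pa_\lambda$ annihilates $\theta$, so eq.~(\ref{fact}) gives
$$(LM)M^{-1}=(L\Psi)\Psi^{-1}-\frac i{2\lambda}\Psi\sigma_1\Psi^{-1}.$$
Comparing the Laurent coefficients of $\lambda^{-1}$, we get
$$(2\xi\pa_\xi+4\tau\pa_\tau+1)m_1=-\tfrac i2e^{i\vartheta\sigma_3/2}\sigma_1e^{-i\vartheta\sigma_3/2}.$$
The $(1,2)$ entry is eq.~(\ref{ss}).

(b) Eq.~(\ref{ss}) integrates to $u(\xi,\tau)=\int_0^1e^{i\vartheta(s^2\xi,s^4\tau)}ds$. So $|u(\xi,\tau)|=1$ forces $\vartheta(s^2\xi,s^4\tau)=0$ for $0\le s\le1$. At the origin, eq.~(\ref{ss}) and its $\xi$-derivative give $u=1$ and $u_\xi=i/3$. Hence $\vartheta_\xi=1$ and $\vartheta_\tau=-1/6$ there. Letting $s\to0$ gives first $\xi=0$ and then $\tau=0$.

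(c) At $\tau=0$, eq.~(\ref{ss}) reads
\begin{equation}\label{y}
y'=1-py,\qquad p=2i|y|^2/s.
\end{equation}
Since $p$ is imaginary, $(sp)'=2i(y+y^*)=2iy+sp/y$. Differentiating eq.~(\ref{y}) then gives $y''=(py-2iy^2)/s-p(1+y')$. Substituting $p=(1-y')/y$ yields eq.~(\ref{P3}).

(d) For $s>0$ put $\nu=3(s/2)^{2/3}$ and $z=z_1+iz_2=(2/s)^{1/3}y$. Eq.~(\ref{y}) becomes $dz/d\nu=1-i|z|^2z-z/(2\nu)$, that is,
\begin{gather*}
\frac{dz_1}{d\nu}=\pa_2\cE-\frac{z_1}{2\nu},\qquad \frac{dz_2}{d\nu}=-\pa_1\cE-\frac{z_2}{2\nu},\\
\cE=\tfrac14|z|^4+z_2+\tfrac34=\tfrac14(|z|^2-1)^2+\tfrac12|z+i|^2 .
\end{gather*}
The function $\cE$ is convex and vanishes at $z=-i$. So $\cF=\cE-z_1/(2\nu)$ satisfies
$$\frac{d\cF}{d\nu}=-\frac{z_1\pa_1\cE+(z_2+1)\pa_2\cE}{2\nu}+\frac{3z_1}{4\nu^2}
\le-\frac{\cE}{2\nu}+\frac{3z_1}{4\nu^2}.$$
Since $|z_1|\le\cE+\frac12$, for $\nu\ge3$ we have $|\cF-\cE|\le\frac12\cE+\frac1{4\nu}$ and
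$$\frac{d\cF}{d\nu}\le-\frac{\cE}{4\nu}+\frac3{8\nu^2}\le-\frac{\cF}{8\nu}+\frac1{\nu^2}.$$
Thus $\nu^{1/8}\cF$ is bounded above. It follows that $\cE\to0$ and $|z|\to1$, which is the claim for $\xi\to+\infty$. The symmetry in (a) gives the other end. $\square$

\medskip
At $\tau=0$ the problem (\ref{fact}) for the segment coincides, after rescaling $\lambda$, with the Riemann-Hilbert problem of \cite{BLM} on its time axis. So the \emph{spatial} profile of $u_\infty$ is the \emph{temporal} profile of the NLS rogue wave of infinite order. The function $y$ is a rescaling of Suleimanov's transcendent, whose equation and asymptotics are known \cite{Sul,Kit,BLM}. Parts (c) and (d) give direct proofs of these facts in the present setting. For the extension of the problem of \cite{BLM} to higher NLS flows, see \cite{BJM}.

We now apply the theorems to two classes of solutions.

\medskip\noindent{\bf Case 1 (rogue waves).} Take $c>0$, $a<c^2/2$, and the periodic seed and critical eigenvalue of \cite{XH},
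$$q=ce^{i\eta},\qquad\eta=ax-(a^2+c^2a-\tfrac12c^4)t,\qquad
\lambda_0=\tfrac12\sqrt{c^2-2a}+\tfrac i2c.$$
Let $\cR_N=\cD(q;\lambda_0,\dots,\lambda_0)$, with $N$ entries. This class contains the Darboux rogue waves of order $N$ with all their free parameters. Here
$$H=2Nc,\qquad \varepsilon=\frac KN,\qquad K=\frac{\max\{|\lambda_0|,\ c,\ (|a|c)^{1/3}\}}{2c}.$$

\noindent{\bf Theorem 6.} {\sl {\rm(a)} Every $q_N\in\cR_N$ satisfies $|q_N|\le(2N+1)c$. Exactly one member $R_N$ reaches this height at the origin, and it does so at no other point. Every member reaching this height is a translate of $R_N$ times a constant phase.

\noindent{\rm(b)} For all $N$, $\xi$ and $\tau$,
$$\Big|\frac1{2Nc}R_N\Big(\frac{\xi}{(2Nc)^2},\frac{\tau}{(2Nc)^4}\Big)-u_\infty(\xi,\tau)\Big|\le\frac KN\,e^{18d}.$$
{\rm(c)} If $q_N\in\cR_N$ and $|q_N(x_0,t_0)|\ge(2N(1-\delta)+1)c$, then eq.~(\ref{stab}) holds with $\varepsilon=K/N$ and some $|\omega|=1$.

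\noindent{\rm(d)} The locally uniform limits of $\hat q_N$ with $q_N\in\cR_N$ and $N\to\infty$ are exactly the solutions $u_\gamma$, $\gamma\in\cC$.}

\noindent{\bf Proof.} The bound follows from Theorem 1. Equality at a point means $q_N-q=e^{i\eta}H$ there, which singles out one member. The seed, and hence $\cR_N$, is invariant under translations combined with a constant phase. So that member is a translate of $R_N$ times a phase.

The first step of the chain of $R_N$ uses the eigenfunction
$$\psi=e^{i\eta\sigma_3/2}\begin{pmatrix}1+\kappa\\1-\kappa\end{pmatrix},\qquad
\kappa=2c\lambda_0\big(x+(2\lambda_0^2-a)t\big),$$
as one checks from $\lambda_0^2+\frac12(a-c^2)=ic\lambda_0$. If $|R_N(x,t)|=(2N+1)c$, then $w_1=e^{i\eta}$ at $(x,t)$, so $\kappa=0$ by Lemma 1. Since $\mathrm{Im}\,\lambda_0^2\ne0$, this gives $x=t=0$ and proves (a). Parts (b) and (c) follow from Theorem 4, and (d) from Theorem 3. $\square$

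\medskip
Thus the peak has width of order $N^{-2}$ and duration of order $N^{-4}$, against $N^{-1}$ and $N^{-2}$ for the NLS equation. Its limiting shape does not depend on the wave number $a$.

The estimate in (b) also covers growing windows. For $\tau=0$ and $|\xi|\le X_N=(\frac1{40}\log N)^3$ the error is $O(N^{-1/2})$. So Theorem 5(d) gives
$$\int_{|x|\le X_N/(2Nc)^2}|R_N(x,0)|^2\,dx\sim3\,(2X_N)^{1/3}.$$
A mass of order $\log N$ therefore gathers in an interval of length $O(N^{-2}\log^3N)$.

The exponent of $\delta$ in eq.~(\ref{stab}) cannot be improved. To see this, view $R_N$ from the base point $(\xi_0/H^2,0)$ and let $N\to\infty$. The limit is $u_\infty(\xi+\xi_0,\tau)$, and $\delta\to1-|u_\infty(\xi_0,0)|=O(\xi_0^2)$. The modulus of this limit differs from $|u_\infty|$ by order $|\xi_0|$ wherever $\pa_\xi|u_\infty|\ne0$.

\medskip\noindent{\bf Case 2 (breathers and solitons).} Fix any seed with $q$ and $q_x$ bounded, for example a plane wave or zero. Let the eigenvalues be arbitrary subject to $|\lambda_j|\le B$ and $\mathrm{Im}\,\lambda_j\ge b>0$. Then $H\ge2Nb$ and $\varepsilon=O(1/N)$. By Theorem 4, every collision of $N$ breathers or solitons that reaches the height $(1-o(1))H$ has the limiting shape $u_\infty$, up to a constant phase.

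The same conclusion holds almost surely for independent, identically distributed eigenvalues with $\mathbb E|\lambda_1|<\infty$. Indeed, $H/N$ has a positive limit by the law of large numbers, and $\max_{j\le N}|\lambda_j|=o(N)$ by the Borel-Cantelli lemma. So again $\varepsilon\to0$.

\section{Conclusions and discussions}

Theorems 2 and 3 describe the whole Darboux family of the GI equation at large order. On the scale of the maximal height it lies locally within $O(\varepsilon)$ of the fixed family $\{u_\gamma\}$, and it approximates every member of that family equally well. The family is infinite-dimensional, but near the maximal height only the profile $u_\infty$ remains (Theorem 4). For rogue waves this gives the sharp factor $2N+1$ at every order, the uniqueness and stability of the highest wave, and its infinite-order limit (Theorem 6). The gauge transformations to the Kaup-Newell and Chen-Lee-Liu equations preserve $|q|$, so the statements about moduli also hold for the gauge images of these solutions.

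Compared with the NLS results \cite{BLM,BB,BM2,GMM}, no relation between the eigenfunctions of different steps is assumed here, and all limits are identified. We expect a similar description for the NLS equation, with curves in $\mathbb R^3$, but have not carried it out.

Three restrictions should be noted. Theorem 6 concerns rogue waves generated by the DT, and we have not matched their parameters with those of the bilinear formula of \cite{YCY}. Eigenvalues comparable with $H$ give no small $\varepsilon$; for the NLS equation such spectra can lead to a Painlev\'e V limit \cite{GMM}. Finally, the factor $e^{18d}$ is not optimized, and our estimates do not describe the far field, where $x$ and $t$ are of order $N$.

\end{document}
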